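\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{Subclaim}[Theorem]{Subclaim}
\newtheorem{MainTheorem}[Theorem]{Main Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1.}}{\par\bigskip}
\newcommand{\eop}[1]{$\bigstar_{\ref{#1}}$}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\bdd}{{\rm bdd}}
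\newcommand{\Cb}{{\rm Cb}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\sk}{{\rm sk}}
\newcommand{\rest}{\upharpoonright}

\title{On two-cardinal transfer for simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for simple theories Chang's two-cardinal theorem holds in ZFC,
at every cardinal. If a simple theory $T$ has a model which is larger than
one of its infinite definable sets $P$, then for every $\lambda\ge|T|$,
regular or singular, it has a model of size $\lambda^+$ in which $P$ has size
$\lambda$. For arbitrary theories this statement is known to fail
consistently. Our proof gives more: $\lambda^+$ may be replaced by $2^\kappa$
whenever $2^{<\kappa}\le\lambda\le 2^\kappa$. In particular a countable simple
theory with an $(\aleph_1,\aleph_0)$-model has a
$(2^{\aleph_0},\aleph_0)$-model, and this bound is sharp. We also characterise
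the simple theories with two-cardinal models in terms of forking.
\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the effect of a dividing line from classification
theory on a problem which in general belongs to set theory. We shall see that
the dependence of the gap-one transfer property on cardinal arithmetic and on
combinatorial principles is caused entirely by theories with the tree property.
We begin with the definitions and the history of the problem, and then state
the result and say where the method comes from.

\begin{Definition}
Let $T$ be a complete theory and $P(x)$ a formula with infinitely many
solutions.

\noindent (1) A {\em $(\mu,\lambda)$-model} is a model $N$ of $T$ with
$|N|=\mu$ and $|P(N)|=\lambda$. It is a {\em two-cardinal model} if
$\mu>\lambda$.

\noindent (2) A {\em Vaughtian pair} consists of models $M\prec N$ of $T$ with
$M\neq N$ and $P(M)=P(N)$.
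\end{Definition}

The problem is to decide which $(\mu,\lambda)$-models must exist once some
two-cardinal model does. The classical answer is the following.

\begin{Theorem}\label{chang}
(Vaught \cite{MoVa} for $\lambda=\aleph_0$, Chang \cite{Ch}) If a countable
theory has a two-cardinal model and $\lambda^{<\lambda}=\lambda$,
\underline{then} it has a $(\lambda^+,\lambda)$-model.
\end{Theorem}

Jensen \cite{Je} showed that in ${\bf L}$ the conclusion also holds for
singular $\lambda$. Some assumption is needed: starting from a Mahlo cardinal,
Mitchell \cite{Mi} obtained a universe in which a countable theory has an
$(\aleph_1,\aleph_0)$-model and no $(\aleph_2,\aleph_1)$-model. That theory
describes a special Aronszajn tree, so it is very far from being stable. For
stable theories set theory plays no role.

\begin{Theorem}\label{lachlan}
(Lachlan \cite{La}, see also Shelah \cite{Sh c}) A countable stable theory with
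a two-cardinal model has a $(\mu,\lambda)$-model for all
$\mu\ge\lambda\ge\aleph_0$.
\end{Theorem}

Bays \cite{Ba} proved the same for o-minimal theories, while Chernikov and
Shelah \cite{ChSh} showed that it fails for dependent ones. It also fails for
simple theories, since in a random bipartite graph one side can be at most
exponentially larger than the other. This leaves room for the following
conjecture, found in the survey of Grossberg, Iovino and Lessmann
\cite{GIL}.\footnote{We quote the conjecture from memory, and we also recall
that a partial result of Lessmann for countable theories is reported there. We
know of no proof of the conjecture in the literature. Nothing below depends on
\cite{GIL}.}

\begin{Conjecture}\label{conj}
It is provable in ZFC that a simple theory $T$ with a two-cardinal model has a
$(\lambda^+,\lambda)$-model for every $\lambda\ge|T|$.
\end{Conjecture}

We prove the conjecture together with a stronger statement, which
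does not follow from Theorem \ref{chang} even when $\lambda=\aleph_0$. The
following is Corollary \ref{final}.

\begin{Theorem}\label{introthm}
Let $T$ be a simple theory with a two-cardinal model, and let
$\lambda\ge|T|$. \underline{Then} $T$ has a $(\lambda^+,\lambda)$-model.
Moreover, $T$ has a $(\mu,\lambda)$-model whenever
$2^{<\kappa}\le\lambda\le\mu\le2^\kappa$ for some infinite $\kappa$.
\end{Theorem}

The closest earlier result with a conclusion of this kind needs an infinite gap
in its hypothesis.

\begin{Theorem}\label{sh37}
(Shelah \cite{Sh 37}) A countable theory with an
$(\aleph_\omega,\aleph_0)$-model has a $(2^{\aleph_0},\aleph_0)$-model.
\end{Theorem}

Our strategy has a parallel in the work of D\v zamonja and Shelah \cite{DjSh 692} on
a different question, that of $\vartriangleleft^\ast$-maximality. They spread
copies of one configuration along a binary tree by elementary embeddings. The
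copies are placed in general position at every splitting, and the absence of a
tree property guarantees that what is demanded of the different copies can be
had simultaneously. They then compare the $\lambda$ nodes of the tree with its
$2^\lambda$ branches. In \cite{DjSh 692} the comparison yields one branch whose
cut is not filled. Here we keep all the branches. They become elements of the
model, and the elements of $P$ are made to depend only on nodes.

Several ideas are borrowed. The precise way in which $P$ depends on nodes
is the one used by Shelah for Theorem \ref{sh37}, and its presentation by Henkin
witnesses with finite supports is close to Baldwin and Laskowski \cite{BaLa}.
Stage B of the proof of Claim \ref{foreign} adapts the passage from internal to
generated types in Shami and Wagner \cite{ShWa}. Foreign types, and forking
modulo a closure operator, go back to Hrushovski, and \S\ref{star} is a variant
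of the treatment in Wagner \cite[Chapter 3]{Wa}. What we add is that in a simple
theory one Vaughtian pair is enough to keep the splitting going forever.

We do not know whether $2^\lambda$ can always be reached, nor whether
simplicity can be weakened to NSOP${}_2$. These questions are stated at the end.

There are three further sections. In \S\ref{pairs} we show that the type of a
new element of a Vaughtian pair is foreign to $P$. In \S\ref{star} we use such a
type to define a notion of independence which ignores $P$. This is the notion of
general position needed for the tree, which is built in \S\ref{tree}.

\begin{Convention}
From now on $T$ is a complete simple theory, with $|T|\ge\aleph_0$, and $P(x)$
is a formula with infinitely many solutions. We work in a monster model $\C$ and
write $P$ also for $P(\C)$. The letters $M,N$ denote small elementary submodels
of $\C$. Other sets and tuples are small, possibly infinite, and may contain
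hyperimaginaries. They are called {\em real} if they consist of elements of
$\C$. We write $AB$ for $A\cup B$, $\bdd$ for bounded closure, $X\equiv_AX'$ for
equality of types over $A$, and $X\ind_AY$ for nonforking independence.
\end{Convention}

\section{On Vaughtian pairs and foreign types}\label{pairs}

We first list everything that we use about simple theories.

\begin{Fact}\label{simple}
(Kim \cite{Ki}, Kim and Pillay \cite{KiPi}, Hart, Kim and Pillay \cite{HKP}; see
\cite[Chapters 2 and 3]{Wa})
\begin{description}
\item{(a)} The relation $\ind$ is invariant under automorphisms, symmetric and of
finite character. We have $X\ind_AYZ$ iff $X\ind_AY$ and $X\ind_{AY}Z$. For all
$X,A,Y$ there is $X'\equiv_AX$ with $X'\ind_AY$.
\item{(b)} $X\ind_AY$ iff $\bdd(AX)\ind_{\bdd(A)}\bdd(AY)$. Also $X\ind_AX$ iff
$X\subseteq\bdd(A)$.
\item{(c)} (Independence theorem) If $Y_0\ind_MY_1$, $X_0\equiv_MX_1$ and
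$X_l\ind_MY_l$ for $l<2$, \underline{then} there is $X$ with
$X\equiv_{MY_l}X_l$ for $l<2$.
\item{(d)} For all $X,A$ there is a hyperimaginary $e=\Cb(X/A)\in\bdd(A)$ such
that $X\ind_eA$, and $e\in\bdd(I)$ for every Morley sequence
$I=\langle X_i:i<\omega\rangle$ in $\tp(X/\bdd(A))$. Such sequences exist, and
they are independent over $A$.
\item{(e)} A formula which is satisfied by a tuple from $M$ does not fork over
$M$.
\end{description}
\end{Fact}

Clauses (a) and (b) will be used without mention.

\begin{Observation}\label{morley}
Suppose that $Y\ind_AX$ and that $\langle Y_i:i<\omega\rangle$ is a sequence of
realisations of $\tp(Y/AX)$ which is independent over $AX$. \underline{Then}
$\bigcup_iY_i\ind_AX$.
\end{Observation}

[Why? From $Y_n\ind_AX$ and $Y_n\ind_{AX}Y_{<n}$ we get $Y_n\ind_AXY_{<n}$, so
$X\ind_{AY_{<n}}Y_n$. Now use induction and finite character.]

\begin{Definition}\label{negligible}
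Let $p$ be a complete 1-type over $M$.

\noindent (1) For $A\supseteq M$, a set $d$ is {\em negligible over $A$} (with
respect to $p$) if for every $B\supseteq A$ and every realisation $a$ of $p$,
\[
a\ind_MB\implies a\ind_MBd.
\]

\noindent (2) The type $p$ is {\em foreign to $P$} if every small subset of $P$
is negligible over $M$.
\end{Definition}

\begin{Observation}\label{neg}
Let $A\supseteq M$.

\noindent (1) Negligibility is invariant under automorphisms fixing $M$
pointwise. A set which is negligible over $A$ is negligible over every
$A'\supseteq A$. Subsets of $\bdd(A)$ are negligible over $A$.

\noindent (2) If $d$ is negligible over $A$ and $d'$ is negligible over $Ad$,
\underline{then} $dd'$ is negligible over $A$. A small union of sets negligible
over $A$ is negligible over $A$.

\noindent (3) If $d\ind_AE$ and $d$ is negligible over $AE$, \underline{then} $d$
is negligible over $A$.

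\noindent (4) To verify that $p$ is foreign to $P$ it suffices to consider real
sets $B$.
\end{Observation}

[Why? (1) and (2) follow directly from the definition and finite character.

(3) Let $B\supseteq A$ and let $a\models p$ satisfy $a\ind_MB$. Moving $E$ by an
automorphism which fixes $Ad$, we may assume $E\ind_{Ad}Ba$. Then $E\ind_ABa$,
so $a\ind_BE$ and $a\ind_MBE$. As $d$ is negligible over $AE$, we obtain
$a\ind_MBEd$.

(4) Given $B\supseteq M$ with $a\ind_MB$, choose a real $B'\supseteq M$ with
$B\subseteq\bdd(B')$ and $B'\ind_Ba$. Then $a\ind_MB'$, and $a\ind_MB'd$ implies
$a\ind_MBd$.]

\medskip

In a stable theory the next claim holds because nonforking extensions over a
model are finitely satisfiable in it. In a simple theory they need not be. We
use the independence theorem to exchange the parameters which witness a
failure of the claim for finitely satisfiable ones.

\begin{Claim}\label{foreign}
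Suppose that $M\prec N$ is a Vaughtian pair and $a\in N\setminus M$.
\underline{Then} $p=\tp(a/M)$ is non-algebraic and foreign to $P$.
\end{Claim}

\begin{Proof}[Proof of the Claim]
As $a\notin M$, the type is non-algebraic. For a small set $X$ let
\[
\cl(X)=\bigcup\{\bdd(MXC):\,C\subseteq P\mbox{ small}\}.
\]
This operator commutes with automorphisms fixing $M$ pointwise, and
$Y\subseteq\cl(X)$ implies $\cl(Y)\subseteq\cl(X)$ for small $Y$.

Assume that $p$ is not foreign to $P$. By Observation \ref{neg}(4), and after
applying an automorphism over $M$ to the witnesses, we have a real
$B\supseteq M$ and $c\subseteq P$ such that $a\ind_MB$ holds and $a\ind_MBc$
fails.

{\bf Stage A}. Let $e=\Cb(Bc/Ma)$, so $e\in\bdd(Ma)$ and $Bc\ind_{Me}a$. It
follows that $e\notin\bdd(M)$. Take a Morley sequence
$\langle B_ic_i:i<\omega\rangle$ in $\tp(Bc/\bdd(Ma))$, and let the real tuples
$D$ and $C$ enumerate $\bigcup_iB_i$ and $\bigcup_ic_i$. By Observation
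\ref{morley} we have $D\ind_Ma$. Together with Fact \ref{simple}(d) this gives
\[
D\ind_Me,\qquad e\in\bdd(DC),\qquad C\subseteq P.
\]

{\bf Stage B}. We show that
\begin{equation*}
\mbox{if }D'\equiv_MD\mbox{ and }D'\ind_Me,\mbox{ then }e\in\cl(D').
\tag{$\ast$}
\end{equation*}
Choose a Morley sequence $I=\langle e_iC_i:i<\omega\rangle$ in
$\tp(eC/\bdd(MD))$ such that $I\ind_{MD}e$, and let
$\bar e=\langle e_i:i<\omega\rangle$. Observation \ref{morley} gives
$\bar e\ind_MD$, hence $\bar e\ind_MDe$. Since $e_i\in\bdd(DC_i)$ and
$C_i\subseteq P$, we have $\bar e\subseteq\cl(D)$.

Let $g=\Cb(eC/MD)$. From $eC\ind_gMD$ we get $e\ind_{gC}MD$. As
$e\in\bdd(DC)$, this implies $e\ind_{gC}e$, that is, $e\in\bdd(gC)$. But
$g\in\bdd(I)$, and therefore $e\in\cl(\bar e)$.

Now let $D'$ be as in $(\ast)$, and choose $\bar e'$ with
$\bar e'D'\equiv_M\bar eD$. We have
\[
e\ind_MD',\qquad\bar e\equiv_M\bar e',\qquad\bar e\ind_Me,\qquad
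\bar e'\ind_MD'.
\]
By the independence theorem there is $\bar e''$ with
$\bar e''\equiv_{Me}\bar e$ and $\bar e''\equiv_{MD'}\bar e'$. The first of these
gives $e\in\cl(\bar e'')$ and the second gives $\bar e''\subseteq\cl(D')$. This
proves $(\ast)$.

{\bf Stage C}. Choose $D'\equiv_MD$ such that $\tp(D'/Ma)$ is finitely
satisfiable in $M$. Then $D'\ind_Ma$ by Fact \ref{simple}(e), so $D'\ind_Me$. By
$(\ast)$ there is a small $C'\subseteq P$ with $e\in\bdd(MD'C')$. If we had
$D'C'\ind_Ma$, we would get $e\ind_Me$, contrary to $e\notin\bdd(M)$.

So there are finite tuples $\bar d$ from $D'$ and $\bar c$ from $C'$, and a
formula $\chi(\bar y,\bar z,x)$ over $M$, such that
$\models\chi(\bar d,\bar c,a)$ and $\chi(\bar y,\bar z,a)$ forks over $M$. The
formula
\[
(\exists\bar z)\Big[\bigwedge_kP(z_k)\wedge\chi(\bar y,\bar z,a)\Big]
\]
belongs to $\tp(\bar d/Ma)$, so it is satisfied by some $\bar d_0$ from $M$. The
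parameters $\bar d_0$ and $a$ lie in $N$, hence so does some witness $\bar c_0$
for $\bar z$. As $P(N)=P(M)$, the tuple $\bar c_0$ is from $M$. Thus
$\chi(\bar y,\bar z,a)$ is satisfied in $M$, which contradicts Fact
\ref{simple}(e).
\eop{foreign}
\end{Proof}

\section{On the relation $\ind^\ast$}\label{star}

When we copy a configuration in \S\ref{tree}, its elements in $P$ will have to
stay where they are. This may create forking between parts which used to be
independent. We therefore weaken independence so that it disregards such
forking. In this section $M$ and a complete 1-type $p$ over $M$ are fixed, and
$A$ always contains $M$.

\begin{Definition}
We write $X\ind^\ast_AY$ if $X\ind_{Ad}Y$ for some $d$ which is negligible over
$A$.
\end{Definition}

\begin{Claim}\label{absorb}
Suppose that $X\ind^\ast_AY$ and that $d$ is negligible over $AY$.
\underline{Then} $X\ind^\ast_AYd$.
\end{Claim}

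\begin{Proof}[Proof of the Claim]
Let $d_0$ be negligible over $A$ with $X\ind_{Ad_0}Y$. By Observation
\ref{neg}(1),(2) it suffices to prove the claim over $Ad_0$ in place of $A$. So
we assume $X\ind_AY$.

Let $e=\Cb(Yd/AX)$. Then $X\ind_{Ae}Yd$, and it remains to see that $e$ is
negligible over $A$. Take a Morley sequence $\langle Y_id_i:i<\omega\rangle$ in
$\tp(Yd/\bdd(AX))$ and let $E=\bigcup_iY_i$. Each $d_i$ is negligible over
$AY_i$, so $\bigcup_id_i$ is negligible over $AE$. Since
$e\in\bdd(E\cup\bigcup_id_i)$, also $e$ is negligible over $AE$. By Observation
\ref{morley} we have $E\ind_AX$, and $e\in\bdd(AX)$, so $E\ind_Ae$. Now apply
Observation \ref{neg}(3).
\eop{absorb}
\end{Proof}

\begin{Claim}\label{calculus}
\begin{description}
\item{(1)} The relation $\ind^\ast$ is symmetric and invariant under
automorphisms fixing $M$ pointwise. If $X\ind_AY$, then $X\ind^\ast_AY$.
\item{(2)} $X\ind^\ast_AYZ$ iff both $X\ind^\ast_AY$ and $X\ind^\ast_{AY}Z$.
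\item{(3)} If $a\models p$ and $a\ind^\ast_MY$, \underline{then} $a\ind_MY$.
\item{(4)} If $p$ is foreign to $P$, $C\subseteq P$ and $X\ind_{AC}Y$,
\underline{then} $X\ind^\ast_AY$.
\end{description}
\end{Claim}

\begin{Proof}[Proof of the Claim]
Clauses (1) and (4), and the forward implication in (2), follow from the
definition and Observation \ref{neg}(1).

For the converse in (2), let $d$ be negligible over $AY$ with $X\ind_{AYd}Z$.
Claim \ref{absorb} provides $e$, negligible over $A$, with $X\ind_{Ae}Yd$. These
two properties of $e$ depend only on its type over $AXYd$, so we may also assume
$e\ind_{AXYd}Z$. Then $Xe\ind_{AYd}Z$, hence $X\ind_{AeYd}Z$. Combined with
$X\ind_{Ae}Yd$ this yields $X\ind_{Ae}YZ$.

For (3), let $d$ be negligible over $M$ with $a\ind_{Md}Y$. Taking $B=M$ in
Definition \ref{negligible} we see that $a\ind_Md$, and so $a\ind_MdY$.
\eop{calculus}
\end{Proof}

\section{The transfer problem revisited}\label{tree}

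For a limit ordinal $\delta$ and $\BB\subseteq{}^\delta2$, the {\em nodes} of
$\BB$ are the sequences $\eta\rest\alpha$ with $\eta\in\BB$ and $\alpha<\delta$.
We shall build a model with an element for each member of $\BB$, in which $P$ is
no larger than the set of nodes together with the base model and the language.

Stage A of the proof describes this model by a set of formulae. Stage B
introduces finite approximations to it. In Stage C we show that an approximation
can be split by an elementary embedding which fixes its elements in $P$. In
Stage D the splittings are carried out along the tree.

\begin{MainClaim}\label{main}
Assume that $p$ is a non-algebraic complete 1-type over $M$ which is foreign to
$P$. Let $\lambda\ge|M|+|T|$, let $\delta$ be a limit ordinal, and let
$\BB\subseteq{}^\delta2$ be non-empty with at most $\lambda$ nodes.
\underline{Then} there is $N\succ M$ with $|N|\ge|\BB|$ and
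$|P(N)|\le\lambda$.
\end{MainClaim}

\begin{Proof}[Proof of the Main Claim]

{\bf Stage A}. For a set $I$ we define the {\em $I$-terms} by recursion. For
$i\in I$ the symbol $x_i$ is an $I$-term. If $\theta(y,z_0,\ldots,z_{n-1})$ is a
formula over $M$, where $n\ge0$, and $\tau_0,\ldots,\tau_{n-1}$ are $I$-terms,
then so is the formal expression $w_\theta(\tau_0,\ldots,\tau_{n-1})$. Terms
serve only as names of variables, and no function symbols are added to the
language.

Let $\supp(\tau)$ be the finite set of $i$ such that $x_i$ occurs in $\tau$, and
let $\tau^\downarrow$ be the set of proper subterms of $\tau$. Given
$\pi:I'\to I$ and an $I'$-term $\tau$, the $I$-term $\pi\tau$ results from
replacing each $x_i$ by $x_{\pi(i)}$.

For a $\BB$-term $\tau$ and $\alpha\le\delta$, let $\tau\rest\alpha$ be the image
of $\tau$ under $\eta\mapsto\eta\rest\alpha$. Let $\ell(\tau)$ be the least
$\alpha$ for which this map is injective on $\supp(\tau)$. As $\delta$ is a limit,
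$\ell(\tau)<\delta$. The {\em skeleton} of $\tau$ is
\[
\sk(\tau)=\tau\rest\ell(\tau).
\]
A skeleton is a term over the set of nodes, so there are at most $\lambda$
skeletons. Note that $\sk(\tau)$ determines $\ell(\tau)$: it is the common length
of the indices which occur, or $0$ if none do.

Let $\Gamma$ be the following set of formulae over $M$, whose variables are the
$\BB$-terms:
\begin{description}
\item{(i)} $x_\eta\neq x_\nu$, for distinct $\eta,\nu\in\BB$,
\item{(ii)} $(\exists y)\theta(y,\bar\tau)\to
\theta(w_\theta(\bar\tau),\bar\tau)$, for each $\BB$-term $w_\theta(\bar\tau)$,
\item{(iii)} $P(\tau)\to\tau=\tau'$, whenever $\sk(\tau)=\sk(\tau')$.
\end{description}
Suppose that $\Gamma$ is realised in $\C$, and let $N$ be the set of values of
the variables. By (ii) and the Tarski--Vaught test $N\prec\C$, and the formulae
$y=m$ show that $M\subseteq N$. By (i) we have $|N|\ge|\BB|$. By (iii) each
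skeleton contributes at most one element of $P$, so $|P(N)|\le\lambda$. It
therefore suffices to show that $\Gamma$ is finitely satisfiable.

{\bf Stage B}. A set of terms is {\em closed} if it contains all subterms of its
members. A {\em listing} of a finite closed set is an enumeration without
repetitions in which each term comes after its proper subterms.

\begin{Definition}\label{config}
A {\em configuration} over $I$ is a pair $(\Sigma,v)$, where $\Sigma$ is a finite
closed set of $I$-terms and $v:\Sigma\to\C$ is such that
\begin{description}
\item{(a)} $v(x_i)$ realises $p$ whenever $x_i\in\Sigma$,
\item{(b)} if $w_\theta(\bar\tau)\in\Sigma$ and $\theta(y,v(\bar\tau))$ has a
solution, then $v(w_\theta(\bar\tau))$ is a solution,
\item{(c)} for some listing $\tau_0,\ldots,\tau_{n-1}$ of $\Sigma$ and all $k<n$,
\[
v(\tau_k)\ind^\ast_{Mv(\tau_k^\downarrow)}\{v(\tau_j):\,j<k\}.
\]
\end{description}
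\end{Definition}

\begin{Subclaim}\label{basic}
Let $(\Sigma,v)$ be a configuration over $I$.
\begin{description}
\item{(1)} The condition in (c) holds for every listing of $\Sigma$.
\item{(2)} The restriction of $v$ to a closed subset of $\Sigma$ is a
configuration.
\item{(3)} For every finite closed set $\Sigma'\supseteq\Sigma$ of $I$-terms, $v$
extends to a configuration on $\Sigma'$.
\item{(4)} If $x_i,x_j\in\Sigma$ and $i\neq j$, then $v(x_i)\neq v(x_j)$.
\end{description}
\end{Subclaim}

\begin{Proof}[Proof of the Subclaim]
(1) Any two linear extensions of a finite partial order are connected by a
sequence of exchanges of adjacent incomparable elements. So suppose that (c)
holds for a listing in which $\sigma$ immediately precedes $\tau$ and is not a
subterm of it. Let $S$ consist of $M$ and the values of all terms listed before
$\sigma$. Then $S$ contains $v(\sigma^\downarrow)$ and $v(\tau^\downarrow)$, and
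\[
v(\sigma)\ind^\ast_{Mv(\sigma^\downarrow)}S,\qquad
v(\tau)\ind^\ast_{Mv(\tau^\downarrow)}Sv(\sigma).
\]
By Claim \ref{calculus}(2), the second statement gives
$v(\tau)\ind^\ast_{Mv(\tau^\downarrow)}S$ and $v(\tau)\ind^\ast_Sv(\sigma)$. By
symmetry, the first statement and Claim \ref{calculus}(2) again, we obtain
$v(\sigma)\ind^\ast_{Mv(\sigma^\downarrow)}Sv(\tau)$. Hence (c) still holds after
exchanging $\sigma$ and $\tau$.

(2) List the closed subset first and use (1).

(3) We may assume $\Sigma'=\Sigma\cup\{\tau\}$ with $\tau\notin\Sigma$. Choose an
element $b$ as required by (a) or (b), or arbitrarily if (b) makes no demand. Let
$v(\tau)$ realise $\tp(b/Mv(\tau^\downarrow))$ and satisfy
$v(\tau)\ind_{Mv(\tau^\downarrow)}v(\Sigma)$. List $\tau$ last.

(4) Say $x_i$ is listed before $x_j$. Then $v(x_j)\ind^\ast_Mv(x_i)$, so
$v(x_j)\ind_Mv(x_i)$ by Claim \ref{calculus}(3). As $p$ is non-algebraic, the two
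elements differ.
\eop{basic}
\end{Proof}

{\bf Stage C}. For $b,b'\in\C$ write $b\approx b'$ if either $b=b'$ or neither of
them is in $P$. This is an equivalence relation. If $\pi:I'\to I$ is a surjection
of finite sets and $\Sigma$ is a finite closed set of $I$-terms, let
\[
\pi^\ast\Sigma=\{\tau\mbox{ an $I'$-term}:\,\pi\mbox{ is injective on }
\supp(\tau)\mbox{ and }\pi\tau\in\Sigma\}.
\]
This set is again finite and closed.

\begin{Subclaim}\label{split}
Let $(\Sigma,v)$ be a configuration over $I$ and let $\pi:I'\to I$ be a
surjection of finite sets. \underline{Then} there is a configuration
$(\pi^\ast\Sigma,v')$ such that $v'(\tau)\approx v(\pi\tau)$ for all
$\tau\in\pi^\ast\Sigma$.
\end{Subclaim}

\begin{Proof}[Proof of the Subclaim]
The case of a bijection is trivial, and
$(\pi_1\pi_2)^\ast\Sigma=\pi_2^\ast(\pi_1^\ast\Sigma)$. So we may assume that
$I'=I\cup\{i'\}$ for some $i'\notin I$, and that $\pi$ is the identity on $I$. Put
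$i=\pi(i')$.

Let $\Sigma_1$ be the set of terms of $\Sigma$ in which $x_i$ occurs, and let
$\Sigma_0=\Sigma\setminus\Sigma_1$. Let $\Sigma_2$ be obtained from $\Sigma_1$ by
replacing $x_i$ everywhere by $x_{i'}$. Then $\pi^\ast\Sigma$ is the disjoint
union of $\Sigma_0,\Sigma_1,\Sigma_2$. The sets $\Sigma_0$ and
$\Sigma_0\cup\Sigma_2$ are closed, and $\pi$ maps the latter bijectively onto
$\Sigma$.

Let $A=M\cup v(\Sigma_0)$ and $C=P\cap v(\Sigma)$. Choose an automorphism $h$ of
$\C$ which fixes $AC$ pointwise and satisfies
\[
h(v(\Sigma_1))\ind_{AC}v(\Sigma_1).
\]
Let $v'$ extend $v$ by $v'(\tau)=h(v(\pi\tau))$ for $\tau\in\Sigma_2$. This
equation holds for $\tau\in\Sigma_0$ as well, so clauses (a) and (b) of
Definition \ref{config} are satisfied. Since $h$ fixes $C$ pointwise and preserves
$P$, we have $v'(\tau)\approx v(\pi\tau)$ for all $\tau$. As $p$ is foreign to
$P$, Claim \ref{calculus}(4) gives
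\begin{equation*}
v'(\Sigma_2)\ind^\ast_Av(\Sigma_1).\tag{$\ast\ast$}
\end{equation*}

To check (c), list $\Sigma_0$, then $\Sigma_1$, and then $\Sigma_2$ in the order
copied from $\Sigma_1$. For terms of $\Sigma$ the requirement holds by Subclaim
\ref{basic}(1). Let $\tau\in\Sigma_2$, and let $Y$ be the set of values of the
terms of $\Sigma_2$ listed before it. Applying $h$ to the requirement for
$\pi\tau$ we obtain
\[
v'(\tau)\ind^\ast_{Mv'(\tau^\downarrow)}AY,
\]
where $Mv'(\tau^\downarrow)\subseteq AY$. From $(\ast\ast)$ and Claim
\ref{calculus}(1),(2) we obtain
\[
v'(\tau)\ind^\ast_{AY}v(\Sigma_1).
\]
By Claim \ref{calculus}(2) these combine to
$v'(\tau)\ind^\ast_{Mv'(\tau^\downarrow)}AYv(\Sigma_1)$, which is the requirement
for $\tau$.
\eop{split}
\end{Proof}

{\bf Stage D}. Let $\Gamma'\subseteq\Gamma$ be finite. Choose a finite non-empty
$I\subseteq\BB$ and a finite closed set $\Sigma$ of $I$-terms containing all the
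variables of $\Gamma'$. Let $0=\alpha_0<\ldots<\alpha_n=\delta$ enumerate
$\{0,\delta\}\cup\{\ell(\tau):\,\tau\in\Sigma\}$. For $k\le n$ put
\[
I_k=\{\eta\rest\alpha_k:\,\eta\in I\},\qquad
\Sigma^k=\{\tau\rest\alpha_k:\,\tau\in\Sigma,\ \ell(\tau)\le\alpha_k\}.
\]
If $\sigma$ is a subterm of $\tau$ then $\ell(\sigma)\le\ell(\tau)$. Hence
$\Sigma^k$ is a closed set of $I_k$-terms. Also $\Sigma^n=\Sigma$.

By induction on $k$ we choose configurations $(\Sigma^k,v_k)$ such that for $k<n$
and $\tau\in\Sigma$,
\begin{equation*}
\ell(\tau)\le\alpha_k\implies
v_{k+1}(\tau\rest\alpha_{k+1})\approx v_k(\tau\rest\alpha_k).\tag{$\otimes$}
\end{equation*}
We get $v_0$ from the empty configuration by Subclaim \ref{basic}(3). Given $v_k$,
apply Subclaim \ref{split} to the restriction map $\pi:I_{k+1}\to I_k$, obtaining
$(\pi^\ast\Sigma^k,v')$. The set
\[
\{\tau\rest\alpha_{k+1}:\,\tau\in\Sigma,\ \ell(\tau)\le\alpha_k\}
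\]
is closed and is contained in both $\pi^\ast\Sigma^k$ and $\Sigma^{k+1}$. Restrict
$v'$ to it, and then extend to $\Sigma^{k+1}$, using Subclaim
\ref{basic}(2),(3). The result is $v_{k+1}$, and it satisfies $(\otimes)$.

We claim that $v_n$ satisfies $\Gamma'$. The formulae of kind (i) hold by Subclaim
\ref{basic}(4), and those of kind (ii) by Definition \ref{config}(b). For (iii),
let $\tau,\tau'\in\Sigma$ have the same skeleton. Then
$\ell(\tau)=\ell(\tau')=\alpha_k$ for some $k$, and repeated use of $(\otimes)$
gives
\[
v_n(\tau)\approx v_k(\sk(\tau))=v_k(\sk(\tau'))\approx v_n(\tau').
\]
So if $v_n(\tau)\in P$, then $v_n(\tau)=v_n(\tau')$.
\eop{main}
\end{Proof}

Combining this with \S\ref{pairs} we obtain both the transfer theorem and a
characterisation of the theories to which it applies.

\begin{MainTheorem}\label{equiv}
For a simple theory $T$ the following are equivalent.
\begin{description}
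\item{(1)} $T$ has a two-cardinal model.
\item{(2)} $T$ has a Vaughtian pair.
\item{(3)} Some non-algebraic complete 1-type over a model is foreign to $P$.
\item{(4)} $T$ has a $(\mu,\lambda)$-model whenever $|T|\le\lambda\le\mu$ and, for
some limit ordinal $\delta$, there is $\BB\subseteq{}^\delta2$ of size at least
$\mu$ with at most $\lambda$ nodes.
\end{description}
\end{MainTheorem}

\begin{Proof}
Add a unary predicate $U$. Let $T^{\rm pair}$ extend $T$ by the axioms saying that
$U$ is a proper elementary substructure which contains $P$.

(1)$\implies$(2). Let $|N|>|P(N)|$. In any countable sublanguage containing the
symbols of $P$, the set $P(N)$ is included in an elementary substructure of size
$|P(N)|$, which must be proper. So $T^{\rm pair}$ is finitely satisfiable.

(2)$\implies$(3) is Claim \ref{foreign}.

(2)$\implies$(4). By compactness and the L\"owenheim--Skolem theorem,
$T^{\rm pair}$ has a model of size $\lambda$ in which $P$ has size $\lambda$. By
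Claim \ref{foreign} we thus have $M$ with $|M|=|P(M)|=\lambda$ and a non-algebraic
type over $M$ which is foreign to $P$. Main Claim \ref{main} gives $N\succ M$ with
$|N|\ge\mu$ and $|P(N)|=\lambda$. Take an elementary submodel of $N$ of size $\mu$
containing $P(N)$.

For the remaining implications, note that every infinite $\lambda$ satisfies
\begin{equation*}
\mbox{there is an infinite cardinal }\kappa\mbox{ with }
2^{<\kappa}\le\lambda<2^\kappa.\tag{$\oplus$}
\end{equation*}
Indeed, take the least $\kappa$ with $2^\kappa>\lambda$. Then $\BB={}^\kappa2$ has
more than $\lambda$ members and at most $\lambda$ nodes. So (4)$\implies$(1).
Likewise (3)$\implies$(1), by Main Claim \ref{main} with $\lambda=|M|+|T|$.
\eop{equiv}
\end{Proof}

\begin{Corollary}\label{final}
Suppose that $T$ is simple and has a two-cardinal model, and let $\lambda\ge|T|$.
\begin{description}
\item{(1)} If $\kappa$ is infinite and $2^{<\kappa}\le\lambda\le\mu\le2^\kappa$,
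\underline{then} $T$ has a $(\mu,\lambda)$-model.
\item{(2)} $T$ has a $(\lambda^+,\lambda)$-model. Thus Conjecture \ref{conj}
holds.
\item{(3)} If $T$ is countable, \underline{then} it has a
$(2^{\aleph_0},\aleph_0)$-model.
\end{description}
\end{Corollary}

[Why? For (1) use Main Theorem \ref{equiv} with $\BB={}^\kappa2$. Then (2) follows
by $(\oplus)$, and (3) is the case $\kappa=\lambda=\aleph_0$.]

\begin{Example}\label{sharp}
Let $T$ be the theory of the random bipartite graph, with $P$ one of the two
sides. It is simple, and for real sets $X\ind_AY$ just means
$X\cap Y\subseteq A$. By Observation \ref{neg}(4), a non-algebraic type of a
vertex outside $P$ is foreign to $P$. So $T$ has two-cardinal models. Distinct
vertices outside $P$ have distinct sets of neighbours in $P$, and so a
$(\mu,\lambda)$-model of $T$ must have $\mu\le2^\lambda$. Hence Corollary
\ref{final}(1) is optimal whenever $2^{<\lambda}=\lambda$. This covers
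$\aleph_0$, all strong limit cardinals and, under GCH, all infinite cardinals.
\end{Example}

For other $\lambda$ there may be some distance between the two bounds.

\begin{Question}
Does a simple theory $T$ with a two-cardinal model have a
$(2^\lambda,\lambda)$-model for every $\lambda\ge|T|$?
\end{Question}

The dividing line which governs the trees of \cite{DjSh 692} is SOP${}_2$ rather
than the tree property. Our argument repeatedly enlarges the base of an
independence, so it does not apply as it stands beyond simple theories.

\begin{Question}
Does Corollary \ref{final}, or at least its clause (2), hold for all NSOP${}_2$
theories?
\end{Question}

\end{document}
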